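\documentclass[11pt]{amsart}
\usepackage{amssymb}
\evensidemargin\oddsidemargin

\newtheorem*{Theo}{Theorem}
\newtheorem*{Coro}{Corollary}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Def}{Definition}
\newtheorem{Lemm}{Lemma}
\newtheorem{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{Rqs}{Remarks}

\def\rl{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\GG{{\mathcal G}}
\def\PP{{\mathcal P}}
\def\eps{\varepsilon}

\begin{document}

\title{Gabor frames and the bell-shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an even bell-shaped density generates a Gabor frame over $a\ZZ\times b\ZZ$ if and only if $ab<1$. This solves the frame set problem for the symmetric stable and the Student densities. The window $e^{-|x|^p}$ has the same property exactly when $p\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\in L^2(\rl)$ and $a,b>0$. The functions $g_{n,k}(x)=e^{2\pi i kbx}g(x-na)$ form a Gabor frame if the quantity $\sum_{n,k\in\ZZ}|\langle f,g_{n,k}\rangle|^2$ lies between two positive multiples of $\|f\|^2$ on $L^2(\rl)$. The frame set problem, surveyed in \cite{G2}, asks for all the pairs $(a,b)$ having this property for a given window $g$. If $g$ is continuous and $\sum_n\sup_{[n,n+1]}|g|<\infty$, then the upper bound always holds and the lower bound requires $ab<1$ - see Sections 6.2, 7.5 and 8.4 in \cite{G1}. We say that $g$ has a full frame set if it generates a frame exactly when $ab<1$. Daubechies \cite{D} expected this for positive windows with a positive Fourier transform, but Janssen \cite{J1} found counterexamples.

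The first windows known to have a full frame set include the Gaussian \cite{L,SW}, the hyperbolic secant \cite{JS} and the two-sided exponential \cite{J3}. Gr\"ochenig and St\"ockler \cite{GS} identified total positivity as their common feature. After \cite{GRS,G3}, the case of all continuous integrable totally positive windows was settled by de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and Taylor \cite{DGLST}. Complete answers are also known for rational windows of Herglotz type \cite{BKL} and for certain decreasing windows on a half-line \cite{BK}. Since totally positive functions decay exponentially, these results leave out several familiar even windows, even after a Fourier transform. They cover $e^{-|x|^p}$ for $p=1,2$ and $(1+x^2)^{-\nu}$ for integer $\nu$, and we have found no solution for the other exponents in the literature.

A smooth density on $\rl$ is bell-shaped if it vanishes at infinity and its $n$-th derivative changes sign exactly $n$ times, for every $n$. Following Kwa\'snicki \cite{K}, a density is weakly bell-shaped if its convolution with every Gaussian is bell-shaped. This class contains the bell-shaped densities and the totally positive ones. It also contains many densities with heavy tails, such as the stable densities. The latter fact is due to Simon \cite{Si} in the positive case and to \cite{K} in general. Our result concerns the even members of the class.

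\begin{Theo}
Every bounded, even, weakly bell-shaped density has a full frame set.
\end{Theo}

\begin{Coro}
The symmetric stable densities and the windows $(1+x^2)^{-\nu}$, $\nu>1/2$, have a full frame set. For $p>0$, the window $e^{-|x|^p}$ has a full frame set if and only if $p\le2$.
\end{Coro}

The starting point is the idea of \cite{Si}, which builds on a factorization of Yamazato and was developed in \cite{K,KS}. Removing an integer part from the spectral function of $g$ gives $g=h*m$, where $h$ is totally positive and $m$ is an exponential mixture. Hence $g$ is an average of totally positive windows sharing the factor $h$. The frame property does not pass to averages, so we replace it by the positivity of a quadratic form which depends linearly on the window. There is one such form for $g$ and one for its Fourier transform. Neither is always positive, but we show that a single number attached to $h$ selects a form which is positive for all the components at once. The Corollary is derived in Section 3.1, and Section 3.2 states two extensions that we have not proved.

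\section{Proof of the theorem}

Write $\hat g(\xi)=\int e^{-i\xi x}g(x)dx$. Let $L_t(x)=\frac t2e^{-t|x|}$ for $0<t<\infty$, and let $L_\infty$ be the Dirac mass at zero. We denote by $\PP$ the set of probability laws $h$ with
\begin{equation}\label{PF}
\hat h(\xi)\;=\;e^{-\omega\xi^2}\prod_i\big(1+\xi^2/s_i^2\big)^{-1},\qquad \omega\ge0,\quad s_i>0,\quad \sum_i s_i^{-2}<\infty .
\end{equation}
The product may be finite or empty, and the $s_i$ are called the rates of $h$. Apart from the Dirac mass, these laws have the even totally positive densities, which are log-concave. They are the laws of $\sqrt W Z$, where $Z$ is standard Gaussian and $W/2$ is the independent sum of $\omega$ and of exponential variables with means $s_i^{-2}$. The first lemma is the symmetric case of the factorization in \cite{Si,K,KS}.

\begin{Lemm}\label{factor}
Let $g$ be an even weakly bell-shaped density. There exist $h\in\PP$ and a probability measure $\Pi$ on $(0,\infty]$ such that $g=\int h*L_t\;\Pi(dt)$.
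\end{Lemm}

\begin{proof}
By the main theorems of \cite{K,KS}, a density $g$ is weakly bell-shaped if and only if
$$\hat g(\xi)=\exp\Big(-\omega\xi^2-ic_1\xi+c_0+\int_\rl\Big(\frac1{i\xi+s}-\Big(\frac1s-\frac{i\xi}{s^2}\Big){\bf 1}_{|s|\ge1}\Big)\varphi(s)ds\Big),\qquad\xi\ne0,$$
where $\omega\ge0$, $c_0,c_1\in\rl$, $s\varphi(s)\ge0$, $\int_{|s|\ge1}|s^{-3}\varphi(s)|ds<\infty$, and $\varphi-k$ changes sign at most once for each $k\in\ZZ$. Letting $\xi\to0$ in $|\hat g(\xi)|$ shows that $\varphi(s)/s$ is integrable at zero. If $g$ is even, the imaginary part of the exponent is constant on $(0,\infty)$. Schwarz reflection and Stieltjes inversion then show that $\varphi(s)+\varphi(-s)$ is a.e.\ constant, and this constant is zero by the integrability at zero. Therefore
\begin{equation}\label{even}
\hat g(\xi)\;=\;\exp\Big(-\omega\xi^2-\int_0^\infty\frac{2\xi^2}{s^2+\xi^2}\,\frac{\varphi(s)}s\,ds\Big).
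\end{equation}
For $k\ge1$, choose $s_k\in(0,\infty]$ such that $\varphi\le k$ before $s_k$ and $\varphi\ge k$ after $s_k$. Then $\varphi=\sum_k{\bf 1}_{(s_k,\infty)}+\varphi_0$ with $0\le\varphi_0\le1$. The sum and the Gaussian term give (\ref{PF}). By Steutel's criterion - Theorem 51.12 in \cite{Sa} - the factor coming from $\varphi_0$ is the Laplace transform at $\xi^2$ of an exponential mixture, possibly with an atom at zero. It thus equals $\int(1+\xi^2/t^2)^{-1}\Pi(dt)$.
\end{proof}

We next define the quadratic forms. Fix $\ell\in(1,2]$, and set $\alpha=1/\ell$ and $I=[-1/2,1/2]$. A configuration is a set $S\subset\ZZ$ together with numbers $\delta_n\in I$, $n\in S$, of one of the following types.
\begin{itemize}
\item Type I: the points $n+\delta_n$ form a coset of $\ell\ZZ$, and $\delta_n\in[-1/2,1/2)$.
\item Type II: $S=\ZZ$, the points $n+\delta_n$ belong to one coset of $\alpha\ZZ$, and $\delta_n\in[-\alpha/2,\alpha/2)$.
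\end{itemize}
Throughout, $c$ is a real sequence with finite support in $S$, and $u_n=c_n+c_{n+1}$. In type I, one has $\delta_{n+1}-\delta_n=\ell-1>0$ whenever $n,n+1\in S$. The blocks of consecutive integers in $S$ hence have bounded length, so that
\begin{equation}\label{cu}
\|c\|\;\le\;{\rm const}(\ell)\,\|u\|
\end{equation}
for the Euclidean norms. In type II, $\delta_{n+1}-\delta_n$ equals $-\gamma$ or $1-2\gamma$, where $\gamma=1-\alpha\in(0,1/2]$.

\begin{Def}
An even function $G$ is accretive of type {\rm I} (resp.\ {\rm II}) if there exists $\eps>0$ such that
$$Q_G(c)\;:=\;\sum_{n,j\in S}c_nc_j\,G(n+\delta_n-j)\;\ge\;\eps\|c\|^2$$
for every configuration of this type and every $c$.
\end{Def}

All our kernels belong to the class $\GG$ of integrable functions $G(x)=\int e^{-\tau x^2}\varpi(d\tau)$, with $\varpi$ a finite non-zero measure on $(0,\infty)$. For $x>0$, set $R(x)=-G'(x)/G(x)$ and let $m_k(x)$ be the moments of the probability measure $e^{-\tau x^2}\varpi(d\tau)/G(x)$. Then $R(x)/x=2m_1(x)$ is non-increasing, and
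\begin{equation}\label{der}
G''=2G\,(2x^2m_2-m_1),\qquad G'''=4xG\,(3m_2-2x^2m_3).
\end{equation}
Since $m_{k+1}\ge m_1m_k$, we get
\begin{equation}\label{conv}
xR(x)\ge1\ \Rightarrow\ G''(x)\ge0,\qquad\qquad xR(x)\ge3\ \Rightarrow\ G'''(x)\le0.
\end{equation}
For $y>0$ and $k\ge0$, put
$$A(y)=\sum_{j\ge0}(-1)^jG(y+j)\ge0,\qquad A_k=A(k+\tfrac12),\qquad g_k=G(k+\tfrac12)=A_k+A_{k+1}.$$
We also need the periodic functions
$$P(x)=\sum_{k\in\ZZ}G(x+k),\qquad E(x)=\sum_{k\in\ZZ}(-1)^kG(x+k),\qquad B(\xi)=\sum_{k\in\ZZ}A_{|k|}e^{ik\xi}.$$
Note that $E(\pm1/2)=0$, that $B(0)=P(1/2)/2$, and that
\begin{equation}\label{zak}
2\cos(\xi/2)\,B(\xi)\;=\;\sum_{k\in\ZZ}G(k+\tfrac12)\,e^{i(k+1/2)\xi}.
\end{equation}
Finally, set $C=\cos^2(\xi/2)$ and
$$\beta=B(\pi),\qquad D=-E'(\tfrac12)=-2A'(\tfrac12),\qquad \kappa=\sup_{|\xi|<\pi}\Big(\frac{B(\xi)}\beta-1\Big)\tan^2(\xi/2).$$

\begin{Lemm}\label{theta}
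For every $G\in\GG$, the following holds.

{\rm (a)} $0<\beta\le B(\xi)\le B(0)$.

{\rm (b)} $D>0$, and on $I$ one has $E(x)\ge (D/\pi)\cos\pi x$ and $P(x)\ge P(1/2)$.

{\rm (c)} $\kappa\beta\le B(0)-\beta$ and $\kappa\beta\le\frac43(g_0-\beta)$.

{\rm (d)} $g_0>\beta\ge g_0-\frac32G(\sqrt5/2)$.
\end{Lemm}

\begin{proof}
Suppose first $G(x)=e^{-\tau x^2}$ and set $q=e^{-2\tau}$. Jacobi's product formula - see Section 21.3 in \cite{WW} - and (\ref{zak}) give
$$B(\xi)\;=\;g_0\prod_{n\ge1}(1-q^n)\big((1-q^n)^2+4q^nC\big).$$
By Poisson summation, $E(x)$ and $P(x)$ are positive multiples of the theta functions $\vartheta_2(\pi x)$ and $\vartheta_3(\pi x)$ with nome $e^{-\pi^2/\tau}$. Their product formulas show that $E(x)/\cos\pi x$ and $P(x)$ are positive increasing functions of $\cos^2\pi x$. Integrating in $\tau$ yields (b) for every $G\in\GG$, as well as an expansion $B=\sum_{j\ge0}\beta_jC^j$ with $\beta_j>0$ and $\beta_0=\beta$. This proves (a).

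Since $\tan^2(\xi/2)=(1-C)/C$ and $C^{j-1}(1-C)\le1/j$, one has $\kappa\beta\le\sum_{j\ge1}\beta_j/j\le B(0)-\beta$. On the other hand, $g_0=A_0+A_1$ is the mean of $2CB$ over a period. The mean of $2C^{j+1}$ is $1$ for $j=0$, and is $2\binom{2j+2}{j+1}4^{-j-1}\ge3/(4j)$ for $j\ge1$. This gives the rest of (c), and $g_0>\beta$.

It suffices to prove the last inequality for a Gaussian, where it reads $\beta/g_0\ge1-\frac32\sqrt q$. This is clear if $q\ge4/9$. Otherwise,
$$\beta/g_0=\sum_{k\ge0}(-1)^k(2k+1)q^{k(k+1)/2}\;\ge\;1-3q+5q^3-7q^6\;\ge\;1-3q+4q^3,$$
and we conclude from $\max_{s>0}(3s-4s^5)=\frac{12}5(\frac3{20})^{1/4}<\frac32$.
\end{proof}

We now isolate the principal part of $Q_G$. Let $f=\sum_jc_jG(\cdot-j)$, so that $Q_G(c)=\sum_{n\in S}c_nf(n+\delta_n)$. Comparing the coefficients of each $c_j$ shows that
\begin{equation}\label{row}
f(n+x)\;=\;E(x)c_n+\sum_{m\ge1}\big(A(m-x)u_{n+m-1}+A(m+x)u_{n-m}\big),\qquad x\in I.
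\end{equation}
This identity holds for all bounded sequences, and $c\equiv1$ gives
\begin{equation}\label{odd}
O(x):=\sum_{k\ {\rm odd}}G(x+k)=\frac{P(x)-E(x)}2=\sum_{m\ge1}\big(A(m-x)+A(m+x)\big).
\end{equation}
We identify a periodic function with the convolution operator of which it is the symbol. By (\ref{row}), the sequence $v_n=f(n+1/2)$ equals $Bu$. Given numbers $\theta_n\in I$, consider
$$M\;=\;\sum_{n\in S}c_n\Big(\frac{v_n+v_{n-1}}2+\theta_n(v_n-v_{n-1})\Big).$$
Set $w_n=\theta_nc_n+\theta_{n+1}c_{n+1}$. Set also $\Delta_n=\theta_{n+1}-\theta_n$ if $n,n+1\in S$, and $\Delta_n=0$ otherwise. On the Fourier side one sees that $v_n-v_{n-1}=\beta(c_{n+1}-c_{n-1})+p_n+p_{n-1}$, where $p$ is the image of $u$ by a multiplier of modulus $(B-\beta)|\tan(\xi/2)|$. Hence
$$M=\tfrac12\langle Bu,u\rangle-\beta\sum_n\Delta_nc_nc_{n+1}+\langle w,p\rangle,\qquad \|p\|^2\le\kappa\beta\,\langle(B-\beta)u,u\rangle .$$
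For every $\eta\in(0,\beta]$, it follows that
\begin{equation}\label{main}
M\ge\Big(\frac12-\frac{\kappa\beta}{4\eta}\Big)\langle(B-\beta)u,u\rangle+\sum_nM_n,\qquad M_n=\frac\beta2u_n^2-\beta\Delta_nc_nc_{n+1}-\eta w_n^2 .
\end{equation}
If $n,n+1\in S$, then
\begin{equation}\label{w}
w_n=\frac{\theta_n+\theta_{n+1}}2\,u_n+\frac{\Delta_n}2(c_{n+1}-c_n).
\end{equation}
When moreover $\Delta_n\ge0$, one has $|\theta_n+\theta_{n+1}|\le1-\Delta_n$, and convexity gives
$$w_n^2\le\tfrac14\big((1-\Delta_n)u_n^2+\Delta_n(c_{n+1}-c_n)^2\big)=\tfrac14u_n^2-\Delta_nc_nc_{n+1}.$$
The same bound is obvious if $n$ or $n+1$ is outside $S$. Using $c_nc_{n+1}\le u_n^2/4$, we obtain
\begin{equation}\label{edge}
\Delta_n\ge0\quad\Rightarrow\quad M_n\;\ge\;\Big((1-\Delta_n)\Big(\frac\beta2-\frac\eta4\Big)+\Delta_n\frac\beta4\Big)u_n^2 .
\end{equation}
These inequalities first yield a criterion for kernels which decay fast enough outside $I$.

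\begin{Lemm}\label{fast}
Let $G\in\GG$ satisfy the following conditions.

{\rm (i)} $R(x)\ge6/5$ and $G(x)\le g_0(8-6x)/5$ on $[1/2,1]$.

{\rm (ii)} $R(x)\ge8x/(1+4x^2)$ on $[1,\infty)$.

{\rm (iii)} $G'''\le0$ on $[3/2,\infty)$.

\noindent
Then $G$ is accretive of type {\rm I}. If also $R(1/2)\ge2$, then $G$ is accretive of type {\rm II}.
\end{Lemm}

\begin{proof}
Normalize $g_0=1$ and set $d_k=-G'(k+1/2)$. On $[1,\infty)$, the function $G$ is convex by (\ref{conv}), and $(1+4x^2)G(x)$ is non-increasing. Hence
$$G(1)\le\tfrac25,\qquad G(\sqrt5/2)\le\tfrac13,\qquad A_1\le g_1\le\tfrac15,\qquad g_2\le\tfrac5{13}g_1,$$
and $1/2\le\beta<1$ by Lemma \ref{theta} (d). Comparing the integrands in $\tau$, we also find
\begin{align}
d_1&\;\le\;G(1)\max_{\tau>0}3\tau e^{-5\tau/4}\;\le\;0.883\,G(1),\label{d1}\\
d_1-2g_1+g_2\;\le\; d_1-\tfrac{21}{13}g_1&\;\le\;G(1)\max_{\tau>0}(3\tau-\tfrac{21}{13})e^{-5\tau/4}\;\le\;\tfrac12G(1)\;\le\;\tfrac15.\label{d2}
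\end{align}
By convexity, $G'\le A'\le0$ on $[1,\infty)$. On $[1/2,1]$, one has $A'(y)=G'(y)-A'(y+1)\le-\frac65G(1)+d_1\le0$. So $A$ is non-increasing on $[1/2,\infty)$.

Take $\theta_n=\delta_n$. By (\ref{row}), $Q_G(c)=M+\sum_{n\in S}(E(\delta_n)c_n^2-c_nr_n)$, where
\begin{align*}
r_n&=\sum_{m\ge1}\big(\rho_m(\delta_n)u_{n+m-1}+\rho_m(-\delta_n)u_{n-m}\big),\\
\rho_m(x)&=(\tfrac12+x)A_{m-1}+(\tfrac12-x)A_m-A(m-x).
\end{align*}
Let us show that $\rho_m\ge0$ on $I$. One has $\rho_m=\sigma_m-\sigma_{m+1}+\cdots$, where $\sigma_m$ is defined like $\rho_m$ with $G$ in place of $A$. By convexity and (iii), $\sigma_2\ge\sigma_3\ge\cdots\ge0$. On $[1/2,3/2]$, the graph of $G$ lies below the broken line through $(1/2,1)$, $(1,2/5)$ and $(3/2,g_1)$, whence
$$\sigma_1(x)\;\ge\;(\tfrac15+g_1)(\tfrac12-|x|).$$
The function $\sigma_2$ is concave and vanishes at both ends of $I$. Its absolute slopes there are $d_1-g_1+g_2$ and $g_1-g_2-d_2$, and the first one is the larger by (iii). Thus $\sigma_2(x)\le(d_1-g_1+g_2)(\frac12-|x|)\le\sigma_1(x)$ by (\ref{d2}), and all the $\rho_m$ are non-negative.

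By (\ref{odd}) and Lemma \ref{theta} (b),
$$\sum_{m\ge1}(\rho_m(x)+\rho_m(-x))=B(0)-O(x)=\frac{E(x)+P(1/2)-P(x)}2\le\frac{E(x)}2 .$$
By Cauchy-Schwarz, we deduce that for every $\zeta>0$,
$$\zeta E(\delta_n)c_n^2-c_nr_n\;\ge\;-\frac1{8\zeta}\sum_{m\ge1}\big(\rho_m(\delta_n)u_{n+m-1}^2+\rho_m(-\delta_n)u_{n-m}^2\big).$$
We sum over $n\in S$ and use $\rho_m(x)\le(\frac12+x)(A_{m-1}-A_m)$, which holds because $A$ is non-increasing. The terms $m=1$ give $u_k^2$ a total weight at most $(1-\Delta_k)(A_0-A_1)$, and the other terms give it at most $2A_1$. Since $A_0+A_1=1$,
\begin{equation}\label{Q1}
Q_G(c)\;\ge\;M+(1-\zeta)\sum_{n\in S}E(\delta_n)c_n^2-\frac1{8\zeta}\sum_n(1-\Delta_n+2A_1\Delta_n)u_n^2 .
\end{equation}
Choose $\eta=\frac23(1-\beta)\le\beta$. Then $M\ge\sum M_n$ by (\ref{main}) and Lemma \ref{theta} (c), and
$$J:=\frac\beta2-\frac\eta4=\frac{4\beta-1}6\ge\frac16 .$$
In type I all the $\Delta_n$ lie in $[0,1]$. With $\zeta=1$, the inequalities (\ref{edge}) and (\ref{Q1}) give
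$$Q_G(c)\ge\sum_n\big((1-\Delta_n)(\tfrac16-\tfrac18)+\Delta_n(\tfrac18-\tfrac1{20})\big)u_n^2\ge\tfrac1{24}\|u\|^2,$$
and we conclude by (\ref{cu}).

In type II, we must also treat the indices with $\Delta_n=-\gamma$. There $|\delta_n+\delta_{n+1}|\le1-2\gamma$, so (\ref{w}) and convexity give
$$w_n^2\le\tfrac14(1-2\gamma)u_n^2+\tfrac\gamma8(c_{n+1}-c_n)^2\le\tfrac14u_n^2+\tfrac\gamma4(c_n^2+c_{n+1}^2).$$
Writing $2c_nc_{n+1}=u_n^2-c_n^2-c_{n+1}^2$, we get
$$M_n\;\ge\;(1+\gamma)Ju_n^2-\frac{\gamma(2\beta+1)}6(c_n^2+c_{n+1}^2).$$
Take $\zeta=1/(8J)$ in (\ref{Q1}). All the coefficients of $u_n^2$ become non-negative: this is clear if $\Delta_n=-\gamma$, and it follows from (\ref{edge}) and $2A_1J\le\beta/5$ if $\Delta_n=1-2\gamma$. Therefore
$$Q_G(c)\;\ge\;\sum_n\Big((1-\zeta)E(\delta_n)-\frac{2\beta+1}6\,\gamma k_n\Big)c_n^2,$$
where $k_n$ is the number of $j\in\{n-1,n\}$ with $\Delta_j=-\gamma$. One always has $\cos\pi\delta_n\ge\sin(\pi\gamma/2)\ge\sqrt2\gamma$. If $k_n=2$, then $|\delta_n|\le(1-3\gamma)/2$ and $\cos\pi\delta_n\ge3\gamma$. So $\cos\pi\delta_n\ge\sqrt2\gamma k_n$ in all cases. Moreover $D\ge2(d_0-d_1)\ge3.29$, by $R(1/2)\ge2$ and (\ref{d1}). By Lemma \ref{theta} (b), the coefficient of $c_n^2$ is then at least
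$$\Big(1-\frac3{4(4\beta-1)}-0.113\,(2\beta+1)\Big)E(\delta_n).$$
The bracket is concave in $\beta\in[1/2,1]$ and exceeds $0.02$ at both ends. Since $E(\delta_n)\ge\sqrt2\gamma D/\pi$, the proof is finished.
\end{proof}

For totally positive kernels, the required decay follows from a bound on the variance.

\begin{Lemm}\label{rate}
If $G\in\GG$ is a log-concave density with variance at most $V$, then $R(x)\ge x/(V+3x^2/16)$ for every $x>0$.
\end{Lemm}

\begin{proof}
Let $X>0$ have density $2G$. The function $R(y)$ is non-decreasing and $R(y)/y$ is non-increasing, so an integration by parts gives
$$1=\EE[XR(X)]\le R(x)\,\EE[\max(X,X^2/x)]\le R(x)\big(V/x+\EE[(X-X^2/x)_+]\big).$$
The law of $X$ is a mixture of uniform laws on intervals $[0,r]$. For each of them the last expectation is at most $3x/16$, the maximum being reached at $r=3x/4$.
\end{proof}

We come to the main step. For $h\in\PP$, set
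$$N(h)\;=\;-\frac{\pi\hat h'(\pi)}{\hat h(\pi)}\;=\;2\omega\pi^2+\sum_i\frac{2\pi^2}{\pi^2+s_i^2}.$$
The point of the next statement is that its alternative does not involve $t$.

\begin{Prop}
Let $h\in\PP$ and $t\in(0,\infty]$, and suppose that $G=h*L_t$ is not the Dirac mass.

{\rm (a)} If $N(h)\ge1$, then $K(x)=\hat G(2\pi x)$ is accretive of type {\rm II}.

{\rm (b)} If $N(h)\le1$, then $G$ is accretive of type {\rm I}.
\end{Prop}

\begin{proof}
(a) Write $K(x)=e^{-\tau_0x^2}\prod_i(1+x^2/a_i^2)^{-1}$. This function belongs to $\GG$, with
$$m_1(x)=\tau_0+\sum_i\frac1{a_i^2+x^2}\qquad\mbox{and}\qquad R(1/2)=m_1(1/2)=2N(G)\ge2.$$
We claim that $(x^2+1/4)m_1(x)\ge1$ for $x\ge1/2$. This is clear if some $a_i\le1/2$, and otherwise the left-hand side is non-decreasing. Hence $R(x)\ge8x/(1+4x^2)$ and $K(x)\le2K(1/2)/(1+4x^2)$ on $[1/2,\infty)$. The last bound being convex there, conditions (i) and (ii) of Lemma \ref{fast} hold.

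To check (iii), fix $x\ge3/2$. If $a_i\ge x$ for all $i$, then $m_1(x)\ge m_1(1/2)/2\ge1$ and (\ref{conv}) applies. Suppose instead that $a_1<x$. The numbers $m_k(x)/k!$ are the Taylor coefficients of $z\mapsto e^{\tau_0z}\prod_i(1-z/(a_i^2+x^2))^{-1}$, and those of the same product without its first factor are non-negative. So $m_3\ge3m_2/(a_1^2+x^2)\ge3m_2/(2x^2)$, and $K'''(x)\le0$ by (\ref{der}). Lemma \ref{fast} now proves (a).

\medskip

(b) If the smallest rate of $h$ is less than $t$, we exchange it with $t$. This leaves $G$ unchanged and decreases $N=N(h)$. Since $N\le1$, we may thus assume that $s_i\ge\max(t,\pi)$ for all $i$. Then
\begin{equation}\label{var}
{\rm Var}(h)=2\omega+2\sum_is_i^{-2}\;\le\;\frac1{\pi^2}+\frac1{\max(t,\pi)^2}.
\end{equation}

Suppose first $t\ge4$. The variance of $G$ is at most $\pi^{-2}+3/16<0.29$. By Lemma \ref{rate} and the monotonicity of $R$, one has $R\ge1.4$ on $[1/2,\infty)$ and $R\ge2$ on $[1,\infty)$. Integrating the bound of Lemma \ref{rate} also gives
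$$\frac{G(x)}{g_0}\le\Big(\frac{0.29+3/64}{0.29+3x^2/16}\Big)^{8/3},\qquad x\ge1/2.$$
The right-hand side is convex for $x^2\ge0.29\times16/19$, hence on $[1/2,1]$, and it is smaller than $2/5$ at $x=1$. Together with (\ref{conv}), this verifies the conditions of Lemma \ref{fast}.

From now on $t<4$. Lemma \ref{fast} no longer suffices, and we use the differential equation of the exponential factor. Multiply $G$ by $2/t$, so that $G=h*e^{-t|\cdot|}$ and $t^2G-G''=2th$. Put
$$T=\frac t2,\qquad z=\frac{t^2}{\pi^2}<2,\qquad \lambda=\frac{z\cosh T}{(1+z)^2},\qquad y=tB(\xi),\qquad y_0=t\beta .$$
By Lemma \ref{theta}, $y_0\le y\le tP(1/2)/2\le(t/2)\int G=1$. A subscript $h$ denotes the functions $A,E,O,P$ attached to $h$. If $h$ is the Dirac mass, we read $A_h=O_h=0$ and $E_h=h$ on $I$, and the estimates below remain valid.

\medskip

\emph{Step 1: reduction to a symbol.} Let $\theta(x)=\sinh(tx)/(2\sinh T)$, which increases from $-1/2$ to $1/2$ on $I$. With $\theta_n=\theta(\delta_n)$ and $\eta=\beta$, the inequalities (\ref{main}) and (\ref{edge}) give
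$$M\ge\tfrac14\langle\Lambda u,u\rangle,\qquad\Lambda=\beta+(2-\kappa)(B-\beta).$$
Define this time
$$r_n(x)=f(n+x)-E(x)c_n-\tfrac12(v_n+v_{n-1})-\theta(x)(v_n-v_{n-1}),\qquad x\in I.$$
This function vanishes at $\pm1/2$. Set $\Phi_n=t^2r_n-r_n''$. Since $t^2<2\pi^2$, the ratio $k\pi/(t^2+k^2\pi^2)$ is maximal at $k=1$. Cauchy-Schwarz and a sine expansion on $I$ then show that
$$r_n(x)^2\le(\tfrac14-x^2)\int_I(r_n')^2\le(\tfrac14-x^2)\frac{\pi^2}{(t^2+\pi^2)^2}\int_I\Phi_n^2 .$$
By (\ref{row}) and Plancherel's theorem, $\sum_{n\in\ZZ}\int_I\Phi_n^2=\langle\Psi u,u\rangle$, where
\begin{align*}
\Psi(\xi)&=\int_I\big|F(x,\xi)-t^2B(\xi)\cos(\xi/2)\big|^2dx,\\
F(x,\xi)&=2t\sum_{m\ge1}\big(A_h(m-x)e^{i(m-1/2)\xi}+A_h(m+x)e^{-i(m-1/2)\xi}\big).
\end{align*}
Now $Q_G(c)=M+\sum_{n\in S}(E(\delta_n)c_n^2+c_nr_n(\delta_n))$, and $E(x)\ge D(1/4-x^2)$ by Lemma \ref{theta} (b). Completing the squares, we obtain
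\begin{equation}\label{Q2}
Q_G(c)\ge\tfrac14\langle(\Lambda-\Gamma)u,u\rangle,\qquad\Gamma=\frac{\pi^2\,\Psi}{D\,(t^2+\pi^2)^2}.
\end{equation}
By (\ref{cu}), it remains to prove that $\inf(\Lambda-\Gamma)>0$.

\medskip

\emph{Step 2: an upper bound for $\Gamma$.} Let $\mu=\int_IO_h$, so that $\int_IE_h=1-2\mu$. If $N_i=2\pi^2/(\pi^2+s_i^2)$, the $i$-th factor of (\ref{PF}) equals $1-N_i/2$ at $\pi$, and is $1+4N_i$ times smaller at $3\pi$. Including the Gaussian factor, we get
\begin{equation}\label{hat}
\hat h(\pi)\ge1-N/2,\qquad\hat h(3\pi)\le\hat h(\pi)/(1+4N).
\end{equation}
The Fourier series of $E_h$ therefore yields, for $0\le N\le1$,
$$1-2\mu=\frac4\pi\sum_{k\ge0}\frac{(-1)^k\hat h((2k+1)\pi)}{2k+1}\ge\frac4\pi\Big(1-\frac N2\Big)\frac{2+12N}{3+12N}\ge\frac{28}{15\pi},$$
whence $\mu\le0.203$. Integrating $t^2E-E''=2tE_h$ against $\cosh(tx)$ over $I$, where $E_h\ge0$, we also find
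\begin{equation}\label{D}
D\;\ge\;t(1-2\mu)/\cosh T.
\end{equation}

By (\ref{var}) and Lemma \ref{rate}, one has $-h'/h\ge(4/\pi^2+3/32)^{-1}>2$ on $[1/2,\infty)$. Hence $h$ is convex there by (\ref{conv}). So $O_h$ is even and convex on $I$, with maximum $P_h(1/2)/2\le1/2$. Compare it with $H(x)=\frac12(1-(1-2|x|)/(4\mu))_+$, which has the same integral. On $[0,1/2]$ both functions are non-decreasing, and $O_h-H$ changes sign at most once, from $+$ to $-$. Thus $\int_IO_h^2\le\int_IH^2=\mu/3$. Since $|F|\le2tO_h$ by (\ref{odd}),
$$\int_I|F|^2dx\;\le\;4t^2\mu/3 .$$

We turn to the cross term in $\Psi$. Let $h_k=\int_Ih(k+x)dx$. Then $h_{k+1}\le e^{-2}h_k$ for $k\ge1$, which implies
$$\sum_{k\ge2\ {\rm even}}k^2h_k\le0.583\,h_1\qquad\mbox{and}\qquad 2h_1\ge(1-e^{-4})\mu .$$
Apply (\ref{row}) to the kernel $h$ and the sequence $(e^{ij\xi})$, and integrate over $I$. Using $\sin^2(k\xi/2)\le k^2C(1-C)$ for even $k$, we get
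\begin{align*}
\cos(\xi/2)\int_IF\,dx&=t\sum_{k\in\ZZ}h_k\big(\cos k\xi-(-1)^k\big)\\
&\ge4tCh_1\big(1-0.583(1-C)\big)\;\ge\;2t\mu C\,(0.4+0.57\,C).
\end{align*}
Expanding the square in $\Psi$ and using (\ref{D}) now gives
$$t\Gamma\;\le\;\lambda\;\frac{4\mu/3-4\mu Cy\,(0.4+0.57\,C)+Cy^2}{1-2\mu}.$$
The fraction is monotone in $\mu$. At $\mu=0$ it is at most $y^2$. At $\mu=0.203$, its numerator is at most
$$0.271+yC\,(y-0.3248-0.462\,C)\le0.271+\frac{y\,(y-0.3248)_+^2}{4\times0.462}\le0.271+0.25\,y^3$$
and its denominator is $0.594$. As $y^2\le0.46+0.54\,y^3$ on $[0,1]$, both cases lead to
\begin{equation}\label{Gam}
t\Gamma\;\le\;\lambda\,(0.46+0.54\,y^3).
\end{equation}

\medskip

\emph{Step 3: a lower bound for $y_0$.} By Poisson summation, the right-hand side of (\ref{zak}) equals $\sum_k(-1)^k\hat G(\xi+2k\pi)$. Differentiating at $\pi$ gives
$$\beta=2\sum_{k\ge0}(-1)^k|\hat G'((2k+1)\pi)|\;\ge\;2|\hat G'(\pi)|-2|\hat G'(3\pi)|.$$
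The inequality holds because $\hat G\in\GG$ is convex on $[t,\infty)$, by (\ref{conv}). Set $n(\xi)=-\xi\hat h'(\xi)/\hat h(\xi)$, so that $n(\pi)=N$ and
$$|\hat G'(\xi)|=\frac{2t\,\hat h(\xi)}{\xi(t^2+\xi^2)}\Big(\frac{2\xi^2}{t^2+\xi^2}+n(\xi)\Big).$$
At $3\pi$ we use $\hat h\le e^{-n/2}\le2/(2+n)$. At $\pi$ we use (\ref{hat}), and note that $(1-N/2)(N+2/(1+z))$ is concave in $N\in[0,1]$. This gives
\begin{equation}\label{y0}
y_0\;\ge\;\frac{4z}\pi\Big(\frac{\min(4,3+z)}{2(1+z)^2}-\frac2{3(9+z)}\Big).
\end{equation}

\medskip

\emph{Step 4: the range $2.4\le t<4$.} For $t\le\pi$, replace the last term of (\ref{y0}) by $2/27$. The resulting bound increases with $t$, and exceeds $0.475$ at $t=2.4$. For $t\ge\pi$, the bound (\ref{y0}) decreases, and exceeds $0.471$ at $t=4$. So $y_0\in[0.47,1]$. Moreover $\lambda$ increases with $t\le4$, its logarithmic derivative being $\frac2t\frac{1-z}{1+z}+\frac12\tanh T$. Hence $\lambda\le0.889$.

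By Lemma \ref{theta} (c) one has $\kappa\le1/y_0-1$, and (\ref{Gam}) entails
$$t(\Lambda-\Gamma)\;\ge\;y_0+(3-1/y_0)(y-y_0)-0.889\,(0.46+0.54\,y^3).$$
The right-hand side is concave in $y\in[y_0,1]$. Its values at the two ends are
$$y_0-0.889\,(0.46+0.54\,y_0^3)\qquad\mbox{and}\qquad 4-2y_0-1/y_0-0.889 .$$
Both are concave in $y_0$, and both exceed $0.01$ at $y_0=0.47$ and at $y_0=1$. Thus $t(\Lambda-\Gamma)\ge0.01$.

\medskip

\emph{Step 5: the range $t\le2.4$.} Here $z<0.584$ and $(3+z)/2-2(1+z)^2/27\ge77/54$. Hence (\ref{y0}) gives
$$y_0\;\ge\;1.815\,z/(1+z)^2\;>\;\lambda,$$
because $\cosh1.2<1.811$. In view of (\ref{Gam}), it is enough to show that $\kappa\le2$, since then $t\Lambda\ge y_0>\lambda\ge t\Gamma$.

As a mixture of centered Gaussian densities with variance $s$, the function $e^{-t|x|}$ has mixing density $te^{-t^2s/2}$. That of $G$ is $t\,\EE[e^{-t^2(s-W)/2}{\bf 1}_{W\le s}]$, with $W$ as after (\ref{PF}). By (\ref{var}),
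$$\EE[e^{t^2W/2}]=e^{\omega t^2}\prod_i(1-t^2/s_i^2)^{-1}\le(1-z)^{-1}.$$
So $(1-z)^{-1}e^{-t|x|}-G(x)$ is a Gaussian mixture, to which we apply Lemma \ref{theta} (a). By (\ref{zak}), the symbol $B$ of $e^{-t|x|}$ is $\sinh T/(2(\cosh^2T-C))$. We deduce $\kappa\beta\le\sinh T/(2(1-z)\cosh^4T)$, and then
$$\kappa\;\le\;\frac{\pi^2}{4\times1.815}\times\frac{\sinh T}T\,\frac{(1+z)^2}{(1-z)\cosh^4T}.$$
One has $\log(\sinh T/T)\le T^2/6$ and $2\log(1+z)\le0.82\,T^2$. As functions of $T^2\in[0,1.44]$, $-\log(1-z)$ is convex and $\log\cosh T$ is concave, so that $-\log(1-z)\le0.61\,T^2$ and $4\log\cosh T\ge1.64\,T^2$. The product following the sign $\times$ is therefore at most $1$, and $\kappa\le1.36$.
\end{proof}

\begin{Rqs}
(a) Passing to a square matrix by keeping one sampling point per translate is a device used in \cite{G3,DGLST}, where invertibility is drawn from total positivity. The alternating sums $A$ occur in Janssen's work \cite{J2} on the zeroes of the Zak transform of even windows.

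(b) The kernels $h*L_t$ were already known to have a full frame set. What the Proposition adds is a property which is preserved by integration in $t$.
\end{Rqs}

\noindent
{\bf End of the proof.} By Lemma \ref{factor}, $g$ is a bounded Gaussian mixture. It is therefore continuous, integrable and decreasing on $[0,\infty)$. As recalled in the introduction, it only remains to establish the lower frame bound when $ab<1$. Replacing $a$ by an integer multiple removes functions from the system, so we may suppose $1/2\le ab<1$. Dilations preserve our class of windows, so we may also suppose $a=1$ and $b=\alpha=1/\ell$.

For $\psi$ bounded with compact support, Parseval's formula gives the standard identity
\begin{equation}\label{fiber}
\sum_{n,k}|\langle\psi,g_{n,k}\rangle|^2=\frac1b\int_0^{1/b}\sum_n\Big|\sum_k\psi(x+k/b)\,g(x+k/b-na)\Big|^2dx .
\end{equation}
Since $g$ is real, it is enough to consider real $\psi$.

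Suppose $N(h)\le1$. For $\Pi$-almost every $t$, the Proposition shows that $h*L_t$ is accretive of type I. The best constant $\eps(t)>0$ is measurable, being an infimum of continuous functions of $t$. Since $Q_G$ is linear in $G$, the window $g$ is accretive of type I with $\eps=\int\eps(t)\Pi(dt)>0$. Fix $x$, write the points of $x+\ell\ZZ$ as $n+\delta_n$, and set $c_n=\psi(n+\delta_n)$. By Cauchy-Schwarz,
$$\sum_{j\in\ZZ}\Big|\sum_{n\in S}c_n\,g(n+\delta_n-j)\Big|^2\;\ge\;\eps^2\|c\|^2 .$$
Hence (\ref{fiber}) is at least $\ell\eps^2\|\psi\|^2$.

Suppose $N(h)\ge1$. The same argument shows that $K=\hat g(2\pi\cdot)$ is accretive of type II. Fix $x$, set $c_j=\psi(x+j)$, and consider the configuration associated with $\alpha\ZZ-x$. Its points being distinct, we get
$$\sum_{s\in\alpha\ZZ-x}\Big|\sum_jc_jK(s-j)\Big|^2\;\ge\;\eps^2\|c\|^2 .$$
By (\ref{fiber}), the window $K$ satisfies the lower frame bound for the parameters $(\alpha,1)$. The Fourier transform carries this bound over to $g$ and the parameters $(1,\alpha)$. \qed

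\section{Remarks and open questions}

\subsection{Stable, Student and generalized Gaussian windows}
By the characterization recalled in Lemma \ref{factor}, the Theorem applies to every bounded density of the form (\ref{even}) with $\varphi\ge0$ non-decreasing. The Fourier transform of such a density has a full frame set as well. The choice $\omega=0$ and $\varphi(s)=\pi^{-1}\sin(\pi p/2)s^p$ gives $\hat g(\xi)=e^{-|\xi|^p}$ for $0<p<2$, and $p=2$ is the Gaussian case. The choice $\varphi=\nu{\bf 1}_{(1,\infty)}$ gives $\hat g(\xi)=(1+\xi^2)^{-\nu}$, and $g$ is then a Mat\'ern kernel, which is bounded for $\nu>1/2$. Since these functions $\varphi$ can be added, all the convolutions of the above densities, for instance the Voigt profiles, are covered too.

To finish the proof of the Corollary, let $g(x)=e^{-|x|^p}$ with $p>2$ and consider
$$\Sigma(r)=\sum_{k\in\ZZ}(-1)^kg(kr)=\frac2r\sum_{k\ge0}\hat g\big((2k+1)\pi/r\big),\qquad r>0 .$$
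This function tends to $1$ at infinity. If $p\ge3$ and $r^p=1/2$, then $\Sigma(r)\le1-2e^{-1/2}+2e^{-4}<0$. If $2<p<3$, P\'olya's asymptotic formula \cite{P},
$$\hat g(\xi)\sim2\Gamma(p+1)\sin(\pi p/2)\,\xi^{-p-1},\qquad\xi\to+\infty,$$
shows that $\Sigma(r)<0$ for small $r$. In both cases $\Sigma(r)=0$ for some $r>0$. Then $\sum_k(-1)^kg(kr-nr/2)=0$ for every $n\in\ZZ$, the odd values of $n$ being handled by symmetry. If $(r/2,1/r)$ gave a frame, then (\ref{fiber}) and continuity in $x$ would show that the matrix $(g(kr-nr/2))_{n,k}$ is bounded below on finitely supported sequences. But the truncations of $((-1)^k)$ to $|k|\le m$ have unbounded norms and bounded images. So $g$ fails to generate a frame for some pair with $ab=1/2$.

\subsection{Skewed windows and Gaussian mixtures}
Our proof uses symmetry in an essential way. It makes the kernels Gaussian mixtures, and it places the zero of $E$ at the same point $1/2$ for all the components $h*L_t$. For a skewed density this zero moves with $t$. Hence we do not cover the positive stable densities of \cite{Si}, nor do we recover the non-even case of \cite{DGLST}. Both would follow from a positive answer to the next question.

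\begin{Conj}
Every continuous weakly bell-shaped density has a full frame set.
\end{Conj}

In another direction, the class $\GG$ is a convex cone which is invariant under the Fourier transform, and Lemma \ref{theta} holds for all its elements. It is a natural candidate for a corrected form of Daubechies' prediction.

\begin{Conj}
Every function in $\GG$ has a full frame set.
\end{Conj}

The method above does not reach the sum of a very narrow and a very wide Gaussian. Its first term calls for the form of type I and its second term for the form of type II, and there is no common factor $h$ to decide between them.

\end{document}
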